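\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Tr}{Tr}
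\DeclareMathOperator{\Nm}{Nm}

\title{On forms of odd degree that split over the algebraic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that $R$ forms of odd degree at most $k$ over a number field have a nontrivial common zero if they can be diagonalized simultaneously over the algebraic closure and the number of variables exceeds $CRk^4\log k$, where $C$ is absolute. The linear dependence on $R$ is best possible. The main step is a van der Corput property for odd polynomials over number fields, with a power saving whose exponent does not depend on the field.
\end{abstract}

\section{Introduction}

Birch~\cite{Birch} proved that any $R$ forms of odd degree over a number field $K$ have a nontrivial common zero over $K$, provided that the number of variables is large enough. For cubic forms over $\Q$, Schmidt~\cite{Schmidt} showed that $(10R)^5$ variables suffice, and Dietmann~\cite{Dietmann} reduced this to $O(R^4)$. Recently, Lampert, Snowden, and Ziegler~\cite{LSZ} obtained a bound that is polynomial in $R$ for each fixed odd degree.

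A basic question is for which systems the number of variables may be taken to grow linearly in $R$. Rydin Myerson~\cite{Myerson} established the Hasse principle for $R$ rational cubic forms in $25R$ variables when they define a smooth complete intersection. For diagonal forms no smoothness is needed. Davenport and Lewis~\cite{DL} showed that $O(R^2k\log(Rk))$ variables suffice for $R$ diagonal forms of odd degree $k$ over $\Q$, and Low, Pitman, and Wolff~\cite{LPW} obtained $O(Rk^3\log(Rk))$ for the corresponding $p$-adic problem.

We settle the question for all systems that become diagonal over the algebraic closure $\overline K$, whether smooth or not. The basic example comes from a field extension $L/K$ and $K$-linear maps $\ell_j\colon L\to K$. The equations
\begin{equation}\label{eq:intro-trace}
\ell_1(x^k)=\cdots=\ell_R(x^k)=0\qquad(x\in L)
\end{equation}
are diagonal in the conjugates of $x$, and they ask for a $k$th power in a given subspace of $L$. The Galois group permutes the conjugates transitively, so these variables cannot be separated over $K$. We know of no earlier bound for \eqref{eq:intro-trace} beyond those that apply to arbitrary forms.

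Our approach is through positive exponential sums. Let $L$ be a number field of degree $n$ with ring of integers $\cO$, and put $L_\infty=L\otimes_\Q\R=\prod_{v\mid\infty}L_v$. Write $\e(t)=\exp(2\pi it)$, and for $x\in L_\infty$ and $X>0$ set
\[
|x|=\max_{v\mid\infty}|x_v|,\qquad \psi(x)=\e(\Tr x),\qquad
\cB(X)=\{y\in\cO:|y|\le X\},
\]
where $|x_v|$ is the ordinary absolute value on $\R$ or $\CC$. Throughout, $k\ge3$ is odd, and $\cP_k$ is the set of polynomials
\[
f(x)=\alpha_1x+\alpha_3x^3+\cdots+\alpha_kx^k\qquad(\alpha_i\in L_\infty).
\]
A family of real numbers $(a_x)_{x\in\cB(X)}$ will be called a \emph{witness} if
\begin{equation}\label{eq:witness}
\sum_{x\in\cB(X)}a_x=1
\qquad\text{and}\qquad
\sum_{x\in\cB(X)}a_x\psi(f(x))\ge0\quad\text{for all }f\in\cP_k.
\end{equation}
The aim is to make $a_0$ small.

Over $\Z$, inequalities of this kind go back to the work of Kamae and Mend\`es France~\cite{KMF} on van der Corput sets. Green~\cite{Green} found a witness with a power saving for the shifted primes. Matolcsi and Ruzsa~\cite{MR} did so for the cubes modulo an arbitrary integer, and Fan, Lott, Magyar, Matolcsi, and Ruzsa~\cite[Theorem~1.1]{FLMMR} obtained $a_0\ll_\eps X^{-1/20+\eps}$ for $L=\Q$ and $f(x)=\alpha x^3$. For the squares, Fan and Lott~\cite{FL} showed that no power saving is possible.

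To treat \eqref{eq:intro-trace} we have to save a power of $X$ that is proportional to the degree of the field.

\begin{theorem}\label{thm:witness}
For each odd $k\ge3$ there is a number $\delta_k\in(0,1/10)$ with
\[
\delta_k\gg\frac1{k^3\log k},
\]
the implied constant being absolute, such that the following holds. If $L$ is any number field of degree $n$ and $X$ is sufficiently large in terms of $L$ and $k$, then there is a witness with
\[
0\le a_0\le X^{-\delta_kn},\qquad |a_x|\le X^{-9n/10}\quad(x\ne0).
\]
\end{theorem}

Let $F_1,\ldots,F_R$ be forms on a finite-dimensional $K$-vector space $V$. We say that they \emph{split into $m$ blocks over $\overline K$} if there is a decomposition $V\otimes_K\overline K=V_1\oplus\cdots\oplus V_m$ into nonzero subspaces such that
\[
F_j(v_1+\cdots+v_m)=F_j(v_1)+\cdots+F_j(v_m)\qquad(v_i\in V_i,\ 1\le j\le R).
\]
Simultaneous diagonalization is the case $m=\dim V$. Theorem~\ref{thm:witness} leads to our main result.

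\begin{theorem}\label{thm:split}
Let $K$ be a number field, and let $F_1,\ldots,F_R$ be forms over $K$ of odd degrees $k_1,\ldots,k_R\le k$ that split into $m$ blocks over $\overline K$. If
\[
m>\delta_k^{-1}(k_1+\cdots+k_R),
\]
then $F_1,\ldots,F_R$ have a nontrivial common zero over $K$.
\end{theorem}

The bound does not involve $K$, the sizes of the blocks, or the field over which the splitting is defined. For systems that come from a field extension, the zero may be chosen to generate the field.

\begin{corollary}\label{cor:fields}
Let $L/K$ be an extension of number fields of degree $m$.
\begin{enumerate}
\item[\textnormal{(i)}] Every $K$-subspace of $L$ of codimension less than $\delta_km/k$ contains a nonzero element $x^k$ with $L=K(x)$.
\item[\textnormal{(ii)}] If $m>k^2/\delta_k$, then $L=K(x)$ for some $x$ whose minimal polynomial $t^m+c_1t^{m-1}+\cdots+c_m$ satisfies $c_1=c_3=\cdots=c_k=0$.
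\end{enumerate}
\end{corollary}

Hermite and Joubert showed that $c_1$ and $c_3$ can be removed when $m=5$ and $m=6$, respectively; see Reichstein~\cite{Reichstein} for the general problem. Part (ii) removes all the odd coefficients up to $c_k$, without extending $K$, as soon as $m\gg k^5\log k$. The circle method for general systems over number fields, as developed by Frei and Madritsch~\cite{FM}, would require $m$ to be exponential in $k$.

Theorem~\ref{thm:witness} also gives a Furstenberg--S\'ark\"ozy theorem with the same exponent in every number field.

\begin{corollary}\label{cor:sarkozy}
Let $P\in\cO[x]$ be a nonzero odd polynomial of degree at most $k$, and let $M\ge1$. If no two distinct elements of $A\subseteq\cB(M)$ differ by an element of $P(\cO)$, then
\[
|A|\ll_{L,P,k}|\cB(M)|^{1-\delta_k/k}.
\]
\end{corollary}

For cubes over $\Q$, the exponent in~\cite{FLMMR} is better than ours, and a preprint of OpenAI~\cite{OAI} gives a power saving for every intersective polynomial over $\Z$. The point of Corollary~\ref{cor:sarkozy} is its uniformity in the field.

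The linear growth in Theorem~\ref{thm:split} and Corollary~\ref{cor:fields}(i) cannot be improved. Let $k\mid m$, $\vartheta=2^{1/m}$, and $L=\Q(\vartheta)$. The powers $\vartheta^i$ with $0\le i<m$ and $k\nmid i$ span a subspace of codimension $m/k$. None of its nonzero elements has $\vartheta$-adic valuation divisible by $k$, so it contains no nonzero $k$th power. Oddness is also needed, since $\Tr(x^2)>0$ for all nonzero $x$ in a totally real field. We do not determine the best dependence on $k$, and we prove nothing about systems that do not split.

\section{Sketch of the proof}

We attach to every place $v$ of $L$, finite or infinite, a sequence of probability densities $\omega_{v,j}$ that concentrate at the origin as $j$ grows. The support of $\omega_{v,j}$ has measure about $q_v^{-j}$. We show that the geometric mixture
\[
(1-q_v^{-s})\sum_{j\ge0}q_v^{-sj}\omega_{v,j}=\sum_{j\ge0}q_v^{-sj}(\omega_{v,j}-\omega_{v,j-1})
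\]
has nonnegative integral against every odd polynomial phase of degree at most $k$. We then multiply these expansions over all places and discard the terms with small coefficients. At the finite places of $\Q$ and for the phase $\alpha x^3$, this is the construction of~\cite[Section~3]{FLMMR}, which builds on~\cite{MR}.

Two further arguments are needed to make the exponent independent of $L$. First, a single value of $s$ must work at every place of every field. Hua's estimate for complete sums~\cite{Hua} carries a constant that depends on the degree, and at a highly ramified prime this constant would force $s$ to tend to zero. We avoid the loss by writing the phase as $\chi(1-xt)$, where $\chi$ is a character of a group of truncated power series, and measuring its complexity by the conductor of $\chi$.

Second, the minor arcs must save a fixed power of $N=X^n$. We therefore measure the quality of a rational approximation by a product over all places, so that the error may be very large at a few infinite places. The resulting boxes are far from cubes, and we control them with norms and units. On the major arcs, Poisson summation leaves at most one term, which is a truncated product of nonnegative local factors. On the minor arcs we use Wooley's mean value theorem~\cite{Wooley}.

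Finally, a split system restricts to equations $\ell_j(x^{k_j})=0$ on a product of number fields, of total degree $n$ say. When $K=\Q$, positivity shows that the solutions in $\cB(X)$ have total weight $\gg X^{-(k_1+\cdots+k_R)}$. The zero solution has weight at most $X^{-\delta_kn}$, so there must be another one.

\section{The local factors}

Until Theorem~\ref{thm:witness} is proved, implied constants may depend on $L$, $k$, and $\eps$ unless they are said to be absolute. For $v\mid\infty$ put $n_v=[L_v:\R]$. For a fractional ideal $\fa$ we write $\Nm\fa$ for its norm and
\[
\fa^\vee=\{r\in L:\Tr(r\fa)\subseteq\Z\}=\fa^{-1}\cO^\vee
\]
for its dual. Thus $\Nm\fa^\vee\asymp(\Nm\fa)^{-1}$.

\subsection{Local weights attached to a place}

If $v=\fp$ is finite, give the completion $\cO_\fp$ its Haar probability measure and put
\[
q_v=\Nm\fp,\qquad \omega_{v,j}=q_v^j\1_{\fp^j\cO_\fp},\qquad
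\psi_v(z)=\e\bigl(\{\Tr_{L_v/\Q_p}z\}_p\bigr),
\]
where $p$ is the rational prime below $\fp$ and $\{\cdot\}_p$ is the $p$-adic fractional part.

For each of $\R$ and $\CC$, fix a smooth radial function $\omega\ge0$ that is supported in the unit ball and has Lebesgue integral one. If $v$ is infinite, put
\[
q_v=2^{n_v},\qquad \omega_{v,j}(x)=q_v^j\omega(2^jx),\qquad
\psi_v(z)=\e(\Tr_{L_v/\R}z).
\]
In both cases $\omega_{v,j}$ is an even probability density for $j\ge0$. We set $\omega_{v,-1}=0$.

A \emph{local phase} at $v$ is a function $\phi(x)=\psi_v(f(x))$, where $f(x)=\sum_i\alpha_ix^i\in L_v[x]$ is odd and has degree at most $k$. Define
\[
S_j(\phi)=\int\omega_{v,j}(x)\phi(x)\,dx.
\]
Since $\phi(-x)=\overline{\phi(x)}$, these numbers lie in $[-1,1]$.

The next lemma is the source of the uniformity in $L$. It assumes nothing about the residue characteristic or the ramification.

\begin{lemma}\label{lem:finite}
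Let $\phi$ be a local phase at a finite place $\fp$, and put $q=\Nm\fp$. Let $J\ge0$ be least such that $\phi=1$ on $\fp^J\cO_\fp$. Then
\[
|S_j(\phi)|\le k\,q^{-(J-j)/(3k)}\qquad(0\le j\le J).
\]
\end{lemma}

\begin{proof}
In this proof $\fp$ denotes the maximal ideal of $\cO_\fp$, and $\pi$ is a generator of it, with $|\pi|_\fp=q^{-1}$. After replacing $f(x)$ by $f(\pi^jx)$, we may assume that $j=0$.

Let $\Lambda$ be the multiplicative group of elements $1+z_1t+\cdots+z_kt^k$ of $\cO_\fp[t]/(t^{k+1})$, and let $\Lambda_\nu$ be the subgroup on which every $z_i$ lies in $\fp^\nu$. For $u\in\Lambda$, write
\[
-\frac{tu'(t)}{u(t)}\equiv\sum_{i=1}^kg_i(u)t^i\pmod{t^{k+1}}.
\]
Each $g_i\colon\Lambda\to\cO_\fp$ is a homomorphism, with $g_i(\Lambda_\nu)\subseteq\fp^\nu$ and $g_i(1-xt)=x^i$. Hence $\chi(u)=\psi_\fp\bigl(\sum_i\alpha_ig_i(u)\bigr)$ is a character of $\Lambda$ satisfying
\[
\phi(x)=\chi(1-xt)\qquad(x\in\cO_\fp).
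\]
Let $\nu\ge0$ be least such that $\chi$ is trivial on $\Lambda_\nu$. Then $J\le\nu$, so it is enough to show that $|S_0(\phi)|\le kq^{-\nu/(3k)}$. This is trivial for $\nu=0$.

If $\nu=1$, then $\chi$ is a nontrivial character of $1+t\F_q[t]$ modulo $t^{k+1}$. For such a character, Weil's theorem gives
\[
\Bigl|\sum_{x\in\F_q}\chi(1-xt)\Bigr|\le(k-1)\sqrt q.
\]
Indeed, the sum is the linear coefficient of the associated $L$-function, which is a polynomial of degree at most $k-1$ whose inverse roots have modulus at most $\sqrt q$; see~\cite{Hayes} and~\cite[Chapters~4 and~9]{Rosen}. Thus $|S_0(\phi)|\le kq^{-1/2}$.

Now let $\nu\ge2$, and put $\mu=\lceil\nu/2\rceil\le\nu-1$. Since $2\mu\ge\nu$, the map $(z_i)\mapsto\chi(1+\sum_iz_it^i)$ is an additive character of $(\fp^\mu)^k$. Fix a character $\psi_0$ of $L_\fp$ that is trivial on $\cO_\fp$ and nontrivial on $\fp^{-1}$. By the definition of $\nu$, there are $b_1,\ldots,b_k\in\cO_\fp$, at least one of them a unit, such that
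\[
\chi\Bigl(1+\sum_iz_it^i\Bigr)=\psi_0\Bigl(\pi^{-\nu}\sum_ib_iz_i\Bigr)\qquad(z_i\in\fp^\mu).
\]
Put $B(x)=\sum_ib_ix^{i-1}$. In $\Lambda$ we have $1-(x+y)t=(1-xt)\bigl(1-y\sum_{i=1}^kx^{i-1}t^i\bigr)$, and therefore
\[
\phi(x+y)=\phi(x)\,\psi_0\bigl(-\pi^{-\nu}yB(x)\bigr)\qquad(x\in\cO_\fp,\ y\in\fp^\mu).
\]
Averaging over $y$ shows that $|S_0(\phi)|$ is at most the measure of
\[
\mathcal C=\{x\in\cO_\fp:|B(x)|_\fp\le\rho^{k-1}\},\qquad\text{where }\rho=q^{-\lfloor\nu/2\rfloor/(k-1)}.
\]
If $\mathcal C$ contained $k$ points at mutual distances greater than $\rho$, then Lagrange interpolation would put every coefficient of $B$ in $\fp$. So $\mathcal C$ is covered by $k-1$ closed balls of radius $\rho$, each of measure at most $\rho$. As $\lfloor\nu/2\rfloor\ge\nu/3$, the lemma follows.
\end{proof}

The same shape of estimate holds at the infinite places.

\begin{lemma}\label{lem:all-places}
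There is an absolute constant $C_0\ge1$ with the following property. For every place $v$ and every local phase $\phi$ at $v$, there is an integer $J\ge0$ such that
\[
S_j(\phi)\ge\tfrac12\quad(j\ge J),\qquad
|S_j(\phi)|\le C_0k\,q_v^{-(J-j)/(3k)}\quad(0\le j<J).
\]
\end{lemma}

\begin{proof}
For finite $v$ this follows from Lemma~\ref{lem:finite}, so let $v$ be infinite. All constants in this proof are absolute. We use Vinogradov's estimate (see~\cite[Chapter~1]{ACK}): if $P(r)=\beta_1r+\cdots+\beta_kr^k$ has real coefficients and $\beta=\max_i|\beta_i|>0$, then
\[
\Bigl|\int_0^1\e(P(r))\,dr\Bigr|\le32\beta^{-1/k}.
\]
Rescaling gives the same bound for the integral over $[0,u]$ whenever $0<u\le1$.

Put $A_j=\max_i|\alpha_i|2^{-ij}$. We claim that $|S_j(\phi)|\ll A_j^{-1/k}$. By rescaling we may take $j=0$. If $v$ is real, the claim follows by partial integration. If $v$ is complex, choose $l$ with $|\alpha_l|=A_0$ and use polar coordinates $(r,\theta)$. The coefficient of $r^l$ in $\Tr f$ is $2A_0\cos(l\theta+\theta_0)$ for some $\theta_0$, so the radial integral is $\ll A_0^{-1/k}|\cos(l\theta+\theta_0)|^{-1/3}$. Integration over $\theta$ proves the claim.

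Let $J\ge0$ be least with $A_J\le1/(12k)$. If $j\ge J$, then $|\Tr f|\le1/6$ on the support of $\omega_{v,j}$, and so $S_j(\phi)\ge1/2$. If $j<J$, then $A_j\ge2^{J-1-j}A_{J-1}\ge2^{J-j}/(24k)$, whence $|S_j(\phi)|\ll2^{-(J-j)/k}$. This is sufficient because $q_v\le4$.
\end{proof}

\subsection{Positivity of the local factors}

From now on we fix
\begin{equation}\label{eq:s}
s=\frac1{21k\log(C_0k)}.
\end{equation}

\begin{lemma}[Local positivity]\label{lem:positive}
For every place $v$ and every local phase $\phi$ at $v$,
\[
\sum_{j\ge0}q_v^{-sj}\bigl(S_j(\phi)-S_{j-1}(\phi)\bigr)\ge0.
\]
\end{lemma}

\begin{proof}
Write $q=q_v$ and $S_j=S_j(\phi)$, and take $J$ from Lemma~\ref{lem:all-places}. Let $\theta=1/\log(C_0k)\le1$. Since $|S_j|\le1$, we have
\[
|S_j|\le|S_j|^\theta\le3q^{-7s(J-j)}\qquad(0\le j<J).
\]
The series in the statement equals $(1-q^{-s})\sum_{j\ge0}q^{-sj}S_j$, which is at least
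\[
q^{-sJ}\Bigl(\frac12-3(1-q^{-s})\sum_{i\ge1}q^{-6si}\Bigr)
=q^{-sJ}\Bigl(\frac12-\frac{3(1-q^{-s})}{q^{6s}-1}\Bigr).
\]
This is nonnegative, because $1-q^{-s}\le s\log q$ and $q^{6s}-1\ge6s\log q$.
\end{proof}

\subsection{Ramanujan sums and the global weight}

A \emph{divisor} is a family $\bd=(j_v)$ of nonnegative integers, indexed by all places of $L$, with only finitely many nonzero entries. We put
\[
\fd=\prod_\fp\fp^{j_\fp},\qquad
\|\bd\|_\infty=\prod_{v\mid\infty}q_v^{j_v},\qquad
\|\bd\|=\|\bd\|_\infty\Nm\fd.
\]
There are $O(Z)$ nonzero ideals of norm at most $Z$, for every $Z>0$. Summing over the entries at infinity, we find that there are also $O(Z)$ divisors with $\|\bd\|\le Z$.

For $x\in\cO$ and $y\in L_\infty$, define
\[
c_\fd(x)=\prod_{\fp\mid\fd}(\omega_{\fp,j_\fp}-\omega_{\fp,j_\fp-1})(x),\qquad
\Omega_\bd(y)=\prod_{v\mid\infty}(\omega_{v,j_v}-\omega_{v,j_v-1})(y_v).
\]
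The function $c_\fd$ is the Ramanujan sum modulo $\fd$. Its factor at $\fp$ is the sum of those additive characters modulo $\fp^{j_\fp}$ that are nontrivial on $\fp^{j_\fp-1}$. Hence $c_\fd$ is a sum of at most $\Nm\fd$ characters $x\mapsto\psi(rx)$ with $r\in\fd^\vee$.

Let $X$ be large, and put
\begin{equation}\label{eq:parameters}
N=X^n,\qquad D=N^{1/(24k^2)}.
\end{equation}
With $\kappa$ the covolume of $\cO$ in $L_\infty$, the global weight and its exponential sum are
\begin{equation}\label{eq:weight}
w(x)=\frac\kappa N\sum_{\|\bd\|\le D}\|\bd\|^{-s}c_\fd(x)\,\Omega_\bd(x/X),\qquad
T(f)=\sum_{x\in\cO}w(x)\psi(f(x)).
\end{equation}
The weight $w$ is real, even, and supported in $\cB(X)$, so $T(f)$ is real for $f\in\cP_k$. As $|c_\fd\Omega_\bd|\ll\|\bd\|$, we also have
\begin{equation}\label{eq:w-size}
|w(x)|\ll D^2/N\qquad(x\in\cO).
\end{equation}

\subsection{A lower bound for the truncated product}

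We write $\E_x$ for the mean value of a function on $\cO$ that is periodic modulo a nonzero ideal.

\begin{proposition}\label{prop:truncated}
Let $g,h\in\cP_k$. Suppose that the coefficients of $g$ lie in $\fm^\vee$, where $\fm$ is a nonzero integral ideal with $\Nm\fm\le N$. Put
\[
C_\fd(g)=\E_x\,c_\fd(x)\psi(g(x)),\qquad
I_\bd(h)=\int_{L_\infty}\Omega_\bd(y)\psi(h(Xy))\,dy.
\]
Then the real number
\[
\Sigma(g,h)=\sum_{\|\bd\|\le D}\|\bd\|^{-s}C_\fd(g)I_\bd(h)
\]
satisfies $\Sigma(g,h)\ge-O(D^{-s/3})$. Moreover, $\Sigma(0,0)=1$.
\end{proposition}

\begin{proof}
Define local phases by $\phi_\fp(x)=\psi_\fp(g(x))$ at the finite places and $\phi_v(y)=\psi_v(h_v(Xy))$ at the infinite places, where $h_v$ is the component of $h$ at $v$. For $z\in L$ we have $\psi(z)=\prod_\fp\psi_\fp(z)$, and $\psi_\fp$ is trivial on $\cO^\vee\cO_\fp$. Hence $\phi_\fp$ is periodic modulo $\fm\cO_\fp$ and equals $1$ on this ideal. The Chinese remainder theorem gives
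\begin{equation}\label{eq:factor}
C_\fd(g)I_\bd(h)=\prod_v\bigl(S_{j_v}(\phi_v)-S_{j_v-1}(\phi_v)\bigr).
\end{equation}

If $j_\fp$ exceeds the exponent of $\fp$ in $\fm$, the factor at $\fp$ is $1-1=0$. So \eqref{eq:factor} vanishes unless $\fd\mid\fm$. Each factor has modulus at most $2$, and at most $1$ when $j_v=0$. Thus \eqref{eq:factor} is bounded by $2^n\tau(\fm)$, where $\tau(\fm)\ll N^\eps$ is the number of ideals dividing $\fm$.

It follows that the series $\sum_\bd\|\bd\|^{-s}C_\fd(g)I_\bd(h)$ over all divisors converges absolutely. It is the product, over the infinite places and the primes dividing $\fm$, of the series in Lemma~\ref{lem:positive}, and so it is nonnegative. The terms with $\|\bd\|>D$ contribute at most
\[
2^n\tau(\fm)^2D^{-s/2}\prod_{v\mid\infty}\sum_{j\ge0}q_v^{-sj/2}\ll D^{-s/3}
\]
in absolute value. This proves the lower bound. If $g=h=0$, then \eqref{eq:factor} equals $1$ for the zero divisor and vanishes for every other divisor.
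\end{proof}

\section{Lifting to algebraic integers via the circle method}

We call $f=\sum_i\alpha_ix^i\in\cP_k$ \emph{$(Y,Q)$-major} if there are a nonzero integral ideal $\fq$ and decompositions $\alpha_i=r_i+\beta_i$ with $r_i\in\fq^\vee$, for $i=3,5,\ldots,k$, such that
\begin{equation}\label{eq:major}
\Nm\fq\prod_{v\mid\infty}H_v^{n_v}\le Q,\qquad\text{where }H_v=1+\sum_{i\ge3}|\beta_{i,v}|Y^i.
\end{equation}
There is no condition on $\alpha_1$. The major arcs consist of the $(X,N^{1/2})$-major polynomials.

\subsection{A preliminary bound}

\begin{lemma}\label{lem:count}
Let $\fa$ be a fractional ideal, let $y\in L_\infty$, and let $Z_v>0$ for $v\mid\infty$. Put $Z=\prod_vZ_v^{n_v}$. The number of $x\in\fa$ with $|x_v-y_v|\le Z_v$ for all $v$ is $O(1+Z/\Nm\fa)$, and it is at most one if $2^nZ<\Nm\fa$.
\end{lemma}

\begin{proof}
The difference of two distinct such points has norm at least $\Nm\fa$ and at most $2^nZ$ in absolute value. This gives the second assertion. For the first, put $\lambda=3(1+Z/\Nm\fa)^{1/n}$, cover the region by $O(\lambda^n)$ regions of the same kind with radii $Z_v/\lambda$, and apply the second assertion to each.
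\end{proof}

\subsection{Approximation on the major arcs}

\begin{lemma}\label{lem:major}
If $f\in\cP_k$ is $(X,N^{1/2})$-major, then $T(f)\ge-O(D^{-s/3})$. Moreover, $T(0)=1+O(N^{-1})$.
\end{lemma}

\begin{proof}
Take $\fq$, $r_i$, $\beta_i$, and $H_v$ as in \eqref{eq:major}, with $Y=X$. For $r\in L$, write $f=g_r+h_r$, where
\[
g_r(x)=rx+\sum_{i\ge3}r_ix^i,\qquad h_r(x)=(\alpha_1-r)x+\sum_{i\ge3}\beta_ix^i.
\]
The function $c_\fd(x)\psi(g_0(x))$ is periodic modulo $\fq\fd$. Therefore $C_\fd(g_r)=0$ unless $r\in(\fq\fd)^\vee$, and Poisson summation on each residue class modulo $\fq\fd$ gives
\begin{equation}\label{eq:poisson}
T(f)=\sum_{\|\bd\|\le D}\|\bd\|^{-s}\sum_{r\in(\fq\fd)^\vee}C_\fd(g_r)I_\bd(h_r).
\end{equation}

At an infinite place $v$, the derivatives of order $l$ of the function
\[
y\longmapsto(\omega_{v,j_v}-\omega_{v,j_v-1})(y)\,\psi_v\Bigl(\sum_{i\ge3}\beta_{i,v}X^iy^i\Bigr)
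\]
have $L^1$ norm $O_l\bigl((2^{j_v}H_v)^l\bigr)$. Repeated integration by parts at a place where the maximum below is attained yields
\[
|I_\bd(h_r)|\ll(1+\lambda_\bd(r))^{-17n},\qquad\text{where }
\lambda_\bd(r)=\max_{v\mid\infty}\frac{X|\alpha_{1,v}-r_v|}{2^{j_v}H_v}.
\]
By Lemma~\ref{lem:count} and \eqref{eq:major}, for $\lambda\ge1$ the number of $r\in(\fq\fd)^\vee$ with $\lambda_\bd(r)\le\lambda$ is $O(1+\lambda^nDN^{-1/2})=O(\lambda^n)$. We also have $|C_\fd(g_r)|\le D$. Summing over dyadic ranges of $\lambda$, we see that the terms of \eqref{eq:poisson} with $\lambda_\bd(r)>X^{1/8}$ contribute $O(D^2N^{-2})=O(N^{-1})$.

All the remaining terms have the same value of $r$. Indeed, suppose that $(\bd,r)$ and $(\bd',r')$ are two of them. Then $r$ and $r'$ lie in $\fa=(\fq\fd\fd')^\vee$, and at each infinite place both are within $Z_v=2^{j_v+j_v'}H_vX^{-7/8}$ of $\alpha_1$. Since
\[
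(\Nm\fa)^{-1}\prod_vZ_v^{n_v}\ll D^2N^{1/2-7/8}=o(1),
\]
Lemma~\ref{lem:count} gives $r=r'$.

If no terms remain, then $T(f)=O(N^{-1})$. Otherwise let $r$ be their common value. Restoring the other terms with this $r$ costs $O(N^{-1})$, so
\[
T(f)=\Sigma(g_r,h_r)+O(N^{-1}).
\]
The coefficients of $g_r$ lie in $(\fq\fd)^\vee$ for some $\fd$ with $\Nm(\fq\fd)\le DN^{1/2}\le N$, and Proposition~\ref{prop:truncated} gives the lower bound. For $f=0$ we may take $\fq=\cO$ and $r_i=\beta_i=0$. Then $r=0$, and $\Sigma(0,0)=1$.
\end{proof}

\subsection{Minor-arc estimates}

Put $\sigma=k(k-1)/2$. We use Vinogradov's mean value theorem for number fields in the sharp form proved by Wooley~\cite[Section~15]{Wooley}: for $Y\ge1$,
\begin{equation}\label{eq:mvt}
\#\Bigl\{\mathbf x,\mathbf y\in\cB(Y)^\sigma:\ \sum_{l=1}^\sigma x_l^i=\sum_{l=1}^\sigma y_l^i\ \ (1\le i\le k-1)\Bigr\}\ll Y^{n\sigma+\eps}.
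\end{equation}
The passage to a pointwise bound follows Vinogradov's method; compare~\cite[Chapter~5]{Vaughan}.

\begin{lemma}\label{lem:weyl}
Let $\Omega$ be a smooth function on $L_\infty$ that is supported in $\{|z|\le C\}$ and whose derivatives of order at most $n+1$ are bounded by $C$. Let $Y$ be sufficiently large in terms of $L$, $k$, and $C$, and put $Q=Y^{n/4}$. If $f\in\cP_k$ is not $(Y,Q)$-major, then
\[
\Bigl|\sum_{x\in\cO}\Omega(x/Y)\psi(f(x))\Bigr|<Y^nQ^{-1/k^2}.
\]
\end{lemma}

\begin{proof}
Here implied constants may also depend on $C$. Denote the sum by $U$, and suppose that $|U|\ge Y^nQ^{-1/k^2}$. We shall show that $f$ is $(Y,Q)$-major. For $y\in\cB(Y)$, write
\[
f(x+y)=\alpha_kx^k+\sum_{i=1}^{k-1}\theta_i(y)x^i+f(y).
\]
Let $\mathcal M_y$ be the set of points $(\theta_i(y)+\zeta_i)_{i}$ with $|\zeta_i|\le Y^{-i}$ in the torus $(L_\infty/\cO^\vee)^{k-1}$. Its Haar measure is $\asymp Y^{-n\sigma}$.

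For a point $\boldsymbol\theta=(\theta_i(y)+\zeta_i)_i$ of $\mathcal M_y$, shifting the summation by $y$ gives
\[
|U|=\Bigl|\sum_{x\in\cB((C+1)Y)}\widetilde\Omega(x/Y)\,\psi\Bigl(\alpha_kx^k+\sum_{i=1}^{k-1}\theta_ix^i\Bigr)\Bigr|,
\]
where $\widetilde\Omega(z)=\Omega(z+y/Y)\psi(-\sum_i\zeta_iY^iz^i)$. The support of $\widetilde\Omega$ and its derivatives of order at most $n+1$ are uniformly bounded, so its Fourier transform is $O((1+|\xi|)^{-n-1})$. Fourier inversion and H\"older's inequality give $|U|^{2\sigma}\ll G(\boldsymbol\theta)$, where
\[
G(\boldsymbol\theta)=\int_{L_\infty}\Bigl|\sum_{x\in\cB((C+1)Y)}\psi\Bigl(\frac{\xi x}Y+\alpha_kx^k+\sum_{i=1}^{k-1}\theta_ix^i\Bigr)\Bigr|^{2\sigma}\frac{d\xi}{(1+|\xi|)^{n+1}}.
\]
The function $G$ does not depend on $y$. By orthogonality and \eqref{eq:mvt}, its integral over the torus is $O(Y^{n\sigma+\eps})$. Since $2\sigma/k^2=1-1/k$, the union of the sets $\mathcal M_y$ has measure $O(Y^{-n\sigma+\eps}Q^{1-1/k})$. There are $\gg Y^n$ choices of $y$, so some point belongs to $\mathcal M_y$ for all $y$ in a set $\mathcal Y$ with
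\begin{equation}\label{eq:many}
|\mathcal Y|\gg Y^{n-\eps}Q^{-1+1/k}.
\end{equation}

Call a polynomial of degree less than $k$ \emph{nearly integral} if, for each $i\ge1$, its coefficient of $x^i$ is within $O(Y^{-i})$ of $\cO^\vee$. For $u\in\cB(2Y)$, this property is preserved by the operations $P(x)\mapsto P(x+u)$ and $P\mapsto u^lP^{(l)}/l!$. Fix $y_0\in\mathcal Y$, let $y\in\mathcal Y$, and put $u=y-y_0$. The polynomial $f(x+y)-f(x+y_0)$ is nearly integral, and hence so is $P(x)=f(x+u)-f(x)$. With $B_l$ the Bernoulli numbers, we have
\[
uf'(x)=\sum_{l=0}^{k-1}B_l\frac{u^lP^{(l)}(x)}{l!}.
\]
Thus $buf'$ is nearly integral, where $b$ is a common denominator of $B_0,\ldots,B_{k-1}$.

Let $\mathcal Z=\{k!\,b(y-y_0):y\in\mathcal Y\}\setminus\{0\}$. We have shown that for $z\in\mathcal Z$ and $i=3,5,\ldots,k$ there is $\gamma_i(z)\in\cO^\vee$ with
\begin{equation}\label{eq:approx}
|z|\ll Y,\qquad|z\alpha_i-\gamma_i(z)|\ll Y^{1-i}.
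\end{equation}
For $z,z'\in\mathcal Z$, the element $z'\gamma_i(z)-z\gamma_i(z')$ of the lattice $\cO^\vee$ is $O(Y^{2-i})=O(Y^{-1})$, so it is zero. Hence $r_i=\gamma_i(z)/z\in L$ is independent of $z$. Put $\beta_i=\alpha_i-r_i$, and let $\fq$ be the ideal generated by $\mathcal Z$. Then $r_i\in\fq^\vee$. With $H_v$ as in \eqref{eq:major}, the bounds \eqref{eq:approx} give $|z_v|\ll Y/H_v$ for all $z\in\mathcal Z$ and $v\mid\infty$. By Lemma~\ref{lem:count},
\[
|\mathcal Z|\ll1+Y^n\Bigl(\Nm\fq\prod_vH_v^{n_v}\Bigr)^{-1}.
\]
Comparison with \eqref{eq:many} gives $\Nm\fq\prod_vH_v^{n_v}\ll Y^\eps Q^{1-1/k}$. Taking $\eps=n/(8k)$ and $Y$ large, we obtain \eqref{eq:major}.
\end{proof}

\begin{lemma}\label{lem:minor}
If $f\in\cP_k$ is not $(X,N^{1/2})$-major, then $|T(f)|\ll D^{-1}$.
\end{lemma}

\begin{proof}
Expanding each $c_\fd$ into characters writes $T(f)$ as a combination, with bounded coefficients, of $O(D^2)$ sums
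\[
U=\frac1N\sum_{x\in\cO}\Omega_\bd(x/X)\psi(f(x)+rx)\qquad(\|\bd\|\le D,\ r\in L).
\]
It is enough to show that $|U|\le D^{-3}$.

Define $Y$ by $Y^n=N/\|\bd\|_\infty$, so that $N^{1/2}\le Y^n\le N$ and $\prod_v(2^{-j_v}X/Y)^{n_v}=1$. By Dirichlet's unit theorem there is a unit $u\in\cO^\times$ with $|u_v|\asymp2^{-j_v}X/Y$ for all $v\mid\infty$. Replacing $x$ by $ux$, we get
\[
U=Y^{-n}\sum_{x\in\cO}\Omega(x/Y)\psi(\tilde f(x)),\qquad
\Omega(z)=\frac{\Omega_\bd(uYz/X)}{\|\bd\|_\infty},\qquad
\tilde f(x)=f(ux)+rux.
\]
The function $\Omega$ satisfies the hypotheses of Lemma~\ref{lem:weyl} with $C$ depending only on $L$.

Suppose that $\tilde f$ were $(Y,Y^{n/4})$-major, with ideal $\fq$ and decompositions $u^i\alpha_i=\tilde r_i+\tilde\beta_i$. Put $r_i=u^{-i}\tilde r_i\in\fq^\vee$ and $\beta_i=u^{-i}\tilde\beta_i$. Then $|\beta_{i,v}|X^i\ll2^{kj_v}|\tilde\beta_{i,v}|Y^i$. The product in \eqref{eq:major}, formed for $f$ at the scale $X$, would thus be $O(D^kN^{1/4})=o(N^{1/2})$, contrary to the hypothesis. Lemma~\ref{lem:weyl} therefore applies and gives
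\[
|U|\le Y^{-n/(4k^2)}\le N^{-1/(8k^2)}=D^{-3}.\qedhere
\]
\end{proof}

\section{Proof of the main results}

We first assemble the witness.

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Put $\eta=D^{-s/4}$. By Lemmas~\ref{lem:major} and~\ref{lem:minor}, for large $X$ we have $T(f)+\eta\ge0$ for all $f\in\cP_k$, and $T(0)+\eta=1+o(1)$. Define
\[
a_0=\frac{w(0)+\eta}{T(0)+\eta},\qquad a_x=\frac{w(x)}{T(0)+\eta}\quad(x\ne0).
\]
These numbers satisfy \eqref{eq:witness}, because $f(0)=0$. By \eqref{eq:parameters} and \eqref{eq:w-size}, for large $X$ we have $0\le a_0\le D^{-s/5}$ and $|a_x|\le N^{-9/10}$ for $x\ne0$. In view of \eqref{eq:s}, the theorem holds with
\[
\delta_k=\frac s{120k^2}=\frac1{2520\,k^3\log(C_0k)}.\qedhere
\]
\end{proof}

The next step uses the fact that a product of witnesses is again a witness, as in Lov\'asz's bound for the Shannon capacity~\cite{Lovasz}.

\begin{proposition}\label{prop:etale}
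Let $K$ be a number field, and let $E$ be a finite product of finite extensions of $K$, with $\dim_KE=m$. Let $\ell_1,\ldots,\ell_R\colon E\to K$ be $K$-linear, and let $k_1,\ldots,k_R\le k$ be odd positive integers with $k_1+\cdots+k_R<\delta_km$. Then there is a nonzero $x\in E$ with
\begin{equation}\label{eq:system}
\ell_j(x^{k_j})=0\qquad(1\le j\le R).
\end{equation}
If $E$ is a field, we may also require that $E=\Q(x)$.
\end{proposition}

\begin{proof}
Writing each $\ell_j$ in a basis of $K$ over $\Q$ multiplies both the total degree and the dimension by $[K:\Q]$. We may therefore assume that $K=\Q$. Let $E=L_1\times\cdots\times L_t$, and let $X$ be large. Define $\cB(X)$, $\psi$, and $\cP_k$ for $E$ by taking products over the factors. For $x=(x_1,\ldots,x_t)\in\cB(X)$, let $a_x$ be the product of the weights that Theorem~\ref{thm:witness} assigns to $x_1,\ldots,x_t$. The sums in \eqref{eq:witness} factor, so \eqref{eq:witness} holds for $E$, and $a_0\le X^{-\delta_km}$.

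After scaling, each $\ell_j$ takes integer values on the integral elements of $E$. Since the trace form is nondegenerate, $\ell_j(z)=\Tr(\lambda_jz)$ for some $\lambda_j\in E$. Choose integers $M_j\ll X^{k_j}$ with $|\ell_j(x^{k_j})|<M_j$ on $\cB(X)$; the implied constants here are independent of $X$. Let $\mathcal S$ be the set of solutions of \eqref{eq:system} in $\cB(X)$. By orthogonality,
\[
\sum_{x\in\mathcal S}a_x
=\frac1{M_1\cdots M_R}\sum_{b_1=0}^{M_1-1}\cdots\sum_{b_R=0}^{M_R-1}\ \sum_{x\in\cB(X)}a_x\,\psi\Bigl(\sum_{j=1}^R\frac{b_j\lambda_j}{M_j}x^{k_j}\Bigr).
\]
Every inner sum is nonnegative, and the one with $b_1=\cdots=b_R=0$ equals $1$. Hence
\begin{equation}\label{eq:lower}
\sum_{x\in\mathcal S}a_x\gg X^{-(k_1+\cdots+k_R)}.
\end{equation}
For large $X$ this exceeds $a_0$, so $\mathcal S\ne\{0\}$.

If $E$ is a field, it has finitely many proper subfields, and together they contain $O(X^{m/2})$ points of $\cB(X)$. These points and the origin have total weight at most
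\[
a_0+O(X^{m/2-9m/10})\ll X^{-\delta_km}.
\]
By \eqref{eq:lower}, the set $\mathcal S$ contains some other point when $X$ is large.
\end{proof}

To descend a splitting from $\overline K$ to $K$, we use Harrison's centre of a form of higher degree~\cite{Harrison}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\Phi_j$ be the symmetric multilinear form on $V$ with $\Phi_j(v,\ldots,v)=F_j(v)$. Let $\mathcal J$ be the set of $j$ with $k_j\ge3$, and put
\[
W=\{v\in V:\Phi_j(v,\cdot,\ldots,\cdot)=0\text{ for all }j\in\mathcal J\}.
\]
Choose a complement $V'$ of $W$ in $V$. Over $\overline K$, each $\Phi_j$ vanishes when two of its arguments lie in different blocks. Hence $W\otimes\overline K$ is the direct sum of its intersections with the blocks, and at most $\dim W$ blocks are contained in it. The forms $F_j$ with $j\in\mathcal J$, regarded as forms on $V'\cong V/W$, therefore split into $m'\ge m-\dim W$ blocks over $\overline K$.

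Let $Z$ be the space of $K$-linear maps $A\colon V'\to V'$ such that
\[
\Phi_j(Av_1,v_2,v_3,\ldots)=\Phi_j(v_1,Av_2,v_3,\ldots)
\]
for all $j\in\mathcal J$ and $v_i\in V'$. By symmetry, an element of $Z$ may be moved from any argument to any other. For $A,B\in Z$ we obtain
\[
\Phi_j(ABv_1,v_2,v_3,\ldots)=\Phi_j(v_1,Av_2,Bv_3,\ldots)=\Phi_j(BAv_1,v_2,v_3,\ldots).
\]
Since $V'\cap W=0$, this gives $AB=BA$, and then also $AB\in Z$. Thus $Z$ is a commutative $K$-algebra.

The conditions defining $Z$ are linear, so $Z\otimes\overline K$ contains the projections onto the $m'$ blocks. The idempotents of $Z\otimes\overline K$ span a subalgebra that is a product of at least $m'$ copies of $\overline K$. This subalgebra is stable under the Galois group, so it equals $E'\otimes\overline K$ for a subalgebra $E'\subseteq Z$. Being reduced, $E'$ is a product of fields. It acts faithfully on $V'$, so there is a vector $v\in V'$ for which $x\mapsto xv$ is injective on $E'$. (If $V'=0$, we take $E'=0$.)

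Identify $W$ with the algebra $K\times\cdots\times K$, put $E=E'\times W$, and define an injective linear map $\iota\colon E\to V$ by $\iota(x,y)=xv+y$. For $j\in\mathcal J$,
\[
F_j(\iota(x,y))=\Phi_j(xv,\ldots,xv)=\Phi_j(x^{k_j}v,v,\ldots,v),
\]
which is a $K$-linear function of $(x,y)^{k_j}$. The same is trivially true when $k_j=1$. As $\dim_KE\ge m$, Proposition~\ref{prop:etale} provides a nonzero element of $E$ whose image under $\iota$ is a common zero of $F_1,\ldots,F_R$.
\end{proof}

The two corollaries now follow quickly.

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
For (i), apply Proposition~\ref{prop:etale} with $E=L$, with every $k_j=k$, and with linear maps $\ell_j$ that cut out the subspace.

For (ii), note that $1+3+\cdots+k\le k^2<\delta_km$. Proposition~\ref{prop:etale} gives a generator $x$ with $\Tr_{L/K}(x^i)=0$ for all odd $i\le k$. Its minimal polynomial satisfies
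\[
1+c_1t+\cdots+c_mt^m=\exp\Bigl(-\sum_{i\ge1}\Tr_{L/K}(x^i)\frac{t^i}i\Bigr),
\]
and the right side contains only even powers of $t$ modulo $t^{k+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sarkozy}]
We may assume that $M$ is large and that $A$ is nonempty. Take the witness of Theorem~\ref{thm:witness} with $X=M^{1/k}$, and choose an integer $q\ll M$ with $q>2M+|P(x)|$ for all $x\in\cB(X)$. Every nonzero $z\in q\cO$ has $|z|\ge q$. So for $b,b'\in A$ and $x\in\cB(X)$, the congruence $b-b'\equiv P(x)\pmod{q\cO}$ forces $b-b'=P(x)$, and hence $b=b'$ and $P(x)=0$. It follows that
\[
\frac1{q^n}\sum_{\xi\in q^{-1}\cO^\vee/\cO^\vee}\Bigl|\sum_{b\in A}\psi(\xi b)\Bigr|^2\sum_{x\in\cB(X)}a_x\psi(\xi P(x))
=|A|\sum_{\substack{x\in\cB(X)\\P(x)=0}}a_x\le kX^{-\delta_kn}|A|.
\]
By \eqref{eq:witness}, the left side is at least its term with $\xi=0$, which is $|A|^2/q^n$. Therefore $|A|\ll M^{n(1-\delta_k/k)}$, and the corollary follows since $|\cB(M)|\asymp M^n$.
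\end{proof}

\end{document}
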